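\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Injectively closed noncommutative semigroups and their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A semigroup is injectively $\Haus$-closed if it is closed in every Hausdorff topological semigroup of which it is a subsemigroup. Banakh proved that a commutative semigroup has this property if and only if it is bounded, chain-finite, group-finite, nonsingular and not Clifford-singular. We prove that an arbitrary semigroup satisfies these five conditions if and only if it is group-finite and all its subsemigroups are injectively $\Haus$-closed. We also answer Banakh's question whether injective closedness passes to the center. It does for semigroups that are countably generated over the center, and it fails, in ZFC, for a semigroup of cardinality $\aleph_1$. Of the five conditions, only boundedness can fail in the center.
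\end{abstract}
\maketitle

\section{Introduction and Main Results}

A metric space or a topological group is complete exactly when it is not a proper dense part of a larger object of the same kind. For semigroups this external property serves as a definition, and one looks for algebraic conditions that express it. Such conditions are known for commutative semigroups. In this paper we determine their role in the absence of commutativity.

\begin{definition*} For a class $\C$ of topological semigroups, we say that a semigroup $X$ is {\em injectively $\C$-closed} if every injective homomorphism from $X$ to a member of $\C$ has closed image.
\end{definition*}

We write $\Haus$ for the class of Hausdorff topological semigroups and $\Zero$ for the class of its zero-dimensional members. For a semigroup $X$, the symbols $E(X)$, $H(X)$ and $Z(X)$ stand for the set of idempotents, the union of all subgroups, and the center of $X$. We say that $X$ is
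\begin{itemize}
\item {\em periodic} if each element has an idempotent power;
\item {\em bounded} if for some $n\in\IN$ all powers $x^n$, $x\in X$, are idempotents;
\item {\em chain-finite} if there is no infinite $A\subseteq X$ with $xy\in\{x,y\}$ for all $x,y\in A$;
\item {\em group-finite} if it has no infinite subgroups;
\item {\em singular} if $|AA|=1$ for some infinite $A\subseteq X$;
\item {\em Clifford-singular} if $AA\subseteq H(X)$ for some infinite $A\subseteq X\setminus H(X)$;
\item {\em tame} if it is periodic, chain-finite, group-finite and nonsingular.
\end{itemize}

Closedness of semilattices was studied by Stepp \cite{Stepp}, and closedness of more general semigroups in the series \cite{BB,CCCS,ACS,Sub,BV,ICT1S,B}. Our starting point is the main result of the last of these papers \cite[Theorem 1.9]{B}.

\begin{theorem}[Banakh]\label{t:B} Suppose that $\Zero\subseteq\C\subseteq\Haus$. The injectively $\C$-closed commutative semigroups are exactly the commutative semigroups that are bounded, chain-finite, group-finite, nonsingular and not Clifford-singular.
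\end{theorem}

Our first main result removes commutativity.

\begin{theorem}\label{t:main} Suppose that $\Zero\subseteq\C\subseteq\Haus$. For an arbitrary semigroup $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is bounded, chain-finite, group-finite, nonsingular and not Clifford-singular;
\item $X$ is group-finite and every subsemigroup of $X$ is injectively $\C$-closed;
\item $X$ is group-finite and every countable subsemigroup of $X$ is injectively $\C$-closed.
\end{enumerate}
In particular, every semigroup satisfying $(1)$ is injectively $\Haus$-closed.
\end{theorem}

In condition (2) one can neither omit group-finiteness nor replace ``every subsemigroup of $X$'' by ``$X$'', see Remarks~\ref{r:1} and \ref{r:2}.

If only $X$ itself is assumed to be injectively closed, then the natural place to look for the five conditions is the center. The following is known from \cite[\S5]{BB} and \cite{Sub}.

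\begin{theorem}[Banakh--Bardyla]\label{t:BB} The center of an injectively $\Zero$-closed semigroup is tame.
\end{theorem}

Banakh \cite[Problem 1.15]{B} asked whether injective $\C$-closedness passes to the center when $\Zero\subseteq\C\subseteq\Haus$. This holds for semigroups with a single idempotent \cite{BV}, and the analogous statement for the class of $T_1$ topological semigroups holds in general \cite{ICT1S}. Partial results are proved in \cite[\S\S4--6]{B} for viable eventually Clifford semigroups with a well-founded poset of idempotents. The next two theorems settle the question.

\begin{theorem}\label{t:center} Let $X$ be an injectively $\Zero$-closed semigroup.
\begin{enumerate}
\item The semigroup $Z(X)$ is not Clifford-singular.
\item There is $\ell\in\IN$ such that $z^\ell\in H(X)$ for all $z\in Z(X)$.
\item If $X$ is generated by $Z(X)$ and a countable set, then $Z(X)$ is bounded and injectively $\Haus$-closed.
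\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:ex} There is an injectively $\Haus$-closed monoid $X=H(X)$ of cardinality $\aleph_1$ whose center contains cyclic groups of all finite orders and hence is not injectively $\Zero$-closed.
\end{theorem}

\begin{corollary} If $\Zero\subseteq\C\subseteq\Haus$, then $\aleph_1$ is the least cardinality of an injectively $\C$-closed semigroup whose center is not injectively $\C$-closed.
\end{corollary}

Statements (1) and (2) of Theorem~\ref{t:center} remove all additional hypotheses from Propositions 6.1 and 4.2 of \cite{B}; the former treats only the largest central ideal. Theorem~\ref{t:B} is the commutative case of Theorem~\ref{t:center} combined with Theorem~\ref{t:BB} and the implication $(1)\Ra(2)$ of Theorem~\ref{t:main}, and it is not used in their proofs.

After the preliminaries in Section~\ref{s:prelim}, we show in Section~\ref{s:tame} that a tame semigroup is controlled by a semilattice without infinite chains. This is our substitute for commutativity, and in Section~\ref{s:if} it yields the sufficiency of the five conditions. Section~\ref{s:ext} gives a method of adjoining limit points, from which Theorem~\ref{t:center} is derived in Section~\ref{s:center}. The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:main}, and the semigroup of Theorem~\ref{t:ex} is constructed in Section~\ref{s:ex}.

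\section{Preliminaries}\label{s:prelim}

We put $\w=\{0,1,\dots\}$ and $\IN=\w\setminus\{0\}$. The subsemigroup generated by a set $A$ is denoted by $\gen A$, and the maximal subgroup containing an idempotent $e$ by $H_e$. The monoid $X^1$ is $X$ with a new unit attached. Passing to $X^1$ preserves injective $\Zero$-closedness, tameness, and condition (1) of Theorem~\ref{t:main}.

Let $x\in X$ be an element with finite $\gen x$. Then $\gen x$ has a unique idempotent $\pi(x)$, and $x\in H(X)$ if and only if $x\pi(x)=x$. Hence $H(S)=S\cap H(X)$ for every periodic subsemigroup $S$ of $X$. There is a number $\iota(x)\in\w$ such that $x^k\in H(X)$ exactly for $k>\iota(x)$, and the powers $x,\dots,x^{\iota(x)}$ are distinct. For commuting elements of a periodic semigroup we have $\pi(xy)=\pi(x)\pi(y)$, so the product of commuting elements of $H(X)$ lies in $H(X)$. A semigroup is bounded if and only if the cardinalities $|\gen x|$ have a finite upper bound.

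Idempotents are ordered by letting $e\le f$ if $ef=fe=e$. In a chain-finite semigroup every nonempty set of idempotents has minimal and maximal elements, and every left zero or right zero subsemigroup is finite.

\begin{lemma}\label{l:sl} Every sequence in a semilattice $L$ without infinite chains has a subsequence $(f_n)_{n\in\w}$ such that
\begin{enumerate}
\item the elements $f_n$ are either all equal or pairwise incomparable;
\item there is $e\in L$ with $e\le f_n$ for all $n$, which for every infinite $\Omega\subseteq\w$ is a product of finitely many $f_n$ with $n\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof} Ramsey's theorem gives (1). Every nonempty subsemilattice of $L$ has a least element. So we can choose $e$ maximal among the elements lying below infinitely many terms, and keep only the terms above $e$. By maximality, $e$ is the least element of $\gen{f_n:n\in\Omega}$.
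\end{proof}

Both properties pass to further subsequences, with the same $e$.

Given an ultrafilter, we use ``almost all'' to mean ``all elements of some member of the ultrafilter''. Elements of a semigroup are identified with principal ultrafilters, and the product of two filters is the filter generated by the products of their members.

\section{The structure of tame semigroups}\label{s:tame}

The first lemma is a one-sided version of an argument applied to central elements in \cite{Sub} and \cite[\S6]{B}.

\begin{lemma}\label{l:onesided} Let $A$ be a subset of a tame semigroup. If $ab=a'b$ for all $a,a',b\in A$, or $ba=ba'$ for all $a,a',b\in A$, then $A$ is finite.
\end{lemma}

\begin{proof} By symmetry it is enough to consider the first case. Suppose that $A$ is infinite and fix $a\in A$. For all $i\in\w$ and $b,b'\in A$ we have
$$(a^ib)(a^ib')=a^{2i+1}b'.$$
If $a^n$ is an idempotent, then this formula shows that $a^{2n-1}A$ is a right zero semigroup, so it is finite. Let $i\ge0$ be the largest number for which $a^iA$ is infinite. Since $a^{2i+1}A$ is finite, there is $A'\subseteq A$ such that $a^iA'$ is infinite and $a^{2i+1}A'$ is a singleton. The set $a^iA'$ contradicts nonsingularity.
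\end{proof}

\begin{lemma}\label{l:fin} Let $X$ be a tame subsemigroup of a monoid $Y$ and let $u\in Y$. Then the map $z\mapsto zu$ is finite-to-one on $X\cap uY$, and the map $z\mapsto uz$ is finite-to-one on $X\cap Yu$.
\end{lemma}

\begin{proof} If $a$, $a'$ and $b=uy$ belong to one fiber of the first map, then $ab=auy=a'uy=a'b$. So Lemma~\ref{l:onesided} applies. The second statement is dual.
\end{proof}

In the rest of this section $X$ is a tame monoid. By Lemma~\ref{l:fin}, for $u\in X$ and $A\subseteq X$,
\begin{equation}\label{eq:sym}
uA\mbox{ is finite}\iff uAu\mbox{ is finite}\iff Au\mbox{ is finite}.
\end{equation}
Write $u\preceq v$ if for every $A\subseteq X$ the finiteness of $vA$ implies the finiteness of $uA$. By \eqref{eq:sym}, this quasiorder is left-right symmetric. Let $\approx$ and $\prec$ be the associated equivalence and strict order, and put
$$K(u)=\{z\in XuX:z\approx u\}.$$

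\begin{proposition}\label{p:str} Let $X$ be a tame monoid.
\begin{enumerate}
\item The product $uv$ is a greatest lower bound of $u$ and $v$ with respect to $\preceq$. Hence $\approx$ is a congruence and $X/_{\approx}$ is a semilattice.
\item All sets $K(u)$ are finite.
\item The semilattice $X/_{\approx}$ has no infinite chains.
\item Every finitely generated subsemigroup of $X$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof} 1. Clearly $uv\preceq v$, and by symmetry $uv\preceq u$. Let $w\preceq u$ and $w\preceq v$. If $uvA$ is finite, then by \eqref{eq:sym} so are, successively, $wvA$, $vAw$, $wAw$ and $wA$. Thus $w\preceq uv$.
\smallskip

2. As $\pi(u)\approx u$, we can choose an idempotent $e$ minimal among the idempotents equivalent to $u$. If $z\approx u$, then $\pi(eze)\le e$ and $\pi(eze)\approx u$. Hence $\pi(eze)=e$ and $eze\in H_e$.

Write the set $R(u)=\{z\in uX:z\approx u\}$ as $uA$. Since $eR(u)e\subseteq H_e$ is finite, so is $eR(u)$. From $u\preceq e$ we obtain that $uR(u)=u^2A$ is finite, and from $u\preceq u^2$ that $R(u)$ is finite. Dually, $L(u)=\{z\in Xu:z\approx u\}$ is finite. If $xux'\in K(u)$, then $xu\in L(u)$ and $xux'\in R(xu)$. So $K(u)$ is finite.
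\smallskip

3. If $e$ is an idempotent and $u\prec e$, then $\pi(eue)$ belongs to $K(u)$ and is strictly below $e$. So a strictly decreasing sequence of classes yields a strictly decreasing sequence of idempotents. If $u_0\prec u_1\prec\cdots$, then for each $n$ the same observation yields idempotents $e_0<\dots<e_n$ with $e_i\in K(u_i)$. By (2) and K\"onig's lemma there is an infinite increasing sequence of idempotents. Both conclusions contradict chain-finiteness.
\smallskip

4. Let $S=\gen F$ with $F$ finite. By (1), $S$ meets only finitely many classes. If $S$ is infinite, take a maximal class $\gamma$ with $S\cap\gamma$ infinite. The set $T$ consisting of $1$ and the elements of $S$ strictly above $\gamma$ is finite. Write $z\in S\cap\gamma$ as a word over $F$. Its shortest nonempty prefix lying in $\gamma$ has the form $ta$ with $t\in T$ and $a\in F$, and $z\in K(ta)$. By (2), the set $S\cap\gamma$ is finite, a contradiction.
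\end{proof}

\section{The sufficiency of the five conditions}\label{s:if}

The following proposition extends \cite[Proposition 3.1]{B} to noncommutative semigroups. The passage to a power of an ultrafilter is taken from the proof of that proposition, and the use of maximal idempotents goes back to Stepp \cite{Stepp}.

\begin{proposition}\label{p:if} Let $X$ be a subsemigroup of a Hausdorff topological semigroup $Y$. Assume that $X$ is tame, bounded and not Clifford-singular. Then $X$ is closed in $Y$, and $X\setminus H(X)$ is closed and discrete in $Y$.
\end{proposition}

\begin{proof} We may assume that $X$ is dense in $Y$ and, after attaching an isolated unit, that $X$ is a submonoid of $Y$. Fix $N$ such that $x^N$ is an idempotent for all $x\in X$. By continuity the same holds in $Y$. Thus $\pi(y)=y^N$ is continuous on $Y$, the set $H(Y)=\{y:y^{N+1}=y\}$ is closed, and $H(X)=X\cap H(Y)$.

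``Near $y$'' will mean ``in some neighborhood of $y$''. Note that if a continuous map $\varphi:Y\to Y$ takes finitely many values at the points of a set $T$ near $y$, then $\varphi(z)=\varphi(y)$ for all $z\in T$ near $y$.

\begin{lemma}\label{l:idem}
\begin{enumerate}
\item If $e\in E(X)$ and $y\in Y$ satisfy $ey=ye$ and $\pi(ey)=e$, then $ex=xe=ey$ for all $x\in X$ near $y$.
\item No $y\in E(Y)$ lies in the closure of $D_y=\{f\in E(X):f<y\}$.
\end{enumerate}
\end{lemma}

\begin{proof} Suppose first that (2) holds for an idempotent $e\in E(X)$, and let $y$ be as in (1). For $x\in X$ the idempotent $\pi(exe)\le e$ belongs to $X$, and it tends to $e$ as $x\to y$. So for $x$ near $y$ it equals $e$, and $exe$ lies in the finite group $H_e$. By Lemma~\ref{l:fin}, $ex$ and $xe$ take finitely many values near $y$. This gives (1) for $e$.

Next let $y\in E(Y)$ and suppose that (1) holds for all elements of $D_y$. If $y\in\overline{D_y}$, take a maximal $f\in D_y$. Then $fx=xf=f$ for all $x\in X$ near $y$. Such an $x$ can be found in $D_y\setminus\{f\}$, contrary to maximality. So (2) holds for $y$.

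Induction over the well-founded poset $E(X)$ now proves (1), and (2) follows.
\end{proof}

The proposition is the case $u=1$ of the next lemma.

\begin{lemma}\label{l:ind} Let $u\in X$ and let $\U$ be a free ultrafilter on $X$ that contains $XuX$ and converges in $Y$. Then $H(X)\in\U$ and $\lim\U\in XuX$.
\end{lemma}

\begin{proof} By Proposition~\ref{p:str}(3), we may assume that the lemma holds for all elements of $T=\{z\in X:z\prec u\}$. For $z\in T$ the set $XzX$ is then closed, so $YzY\subseteq XzX\subseteq T$. Thus $T$ is an ideal of $Y$. Since $XuX\setminus T=K(u)$ is finite, $T\in\U$.

\begin{claim}\label{cl:near} For $y\in\overline T$ the idempotent $e=\pi(y)$ belongs to $X$, and all $z\in T$ near $y$ satisfy $ez=ze=ey$ and $yz=zy=y^2$.
\end{claim}

\begin{proof} For $z\in T$ the idempotent $\pi(eze)\le e$ belongs to $T$, and it tends to $e$ as $z\to y$. By Lemma~\ref{l:idem}(2) it equals $e$ near $y$, so $e\in X$. Lemma~\ref{l:idem}(1) gives $ez=ze=ey$ near $y$.

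By Lemma~\ref{l:fin}, $w\mapsto wy$ is a finite-to-one self-map of $T\cap yY$. Hence so is its $N$-th iterate $w\mapsto we$. As $(yz)e=y^2e$ for $z\in T$ near $y$, the product $yz$ takes finitely many values there. Therefore $yz=y^2$ for $z\in T$ near $y$. The equality $zy=y^2$ is dual.
\end{proof}

Suppose that $H(X)\notin\U$. Let $k$ be the largest number for which the image $\V$ of $\U$ under $z\mapsto z^k$ is free and does not contain $H(X)$. It exists because $z^k\in H(X)$ for $k\ge N$. The ultrafilter $\V$ contains $T$ and converges to some $y\in\overline T$. By Claim~\ref{cl:near}, for $\V$-almost all $z$ both ultrafilters $z\V$ and $\V z$ converge to $y^2$. The maximality of $k$ leaves two cases.
\smallskip

1. For almost all $z$ we have $z^2\in H(X)$. Then $y^2\in H(Y)$. Put $P=H(X)$. For almost all $z$, each of the ultrafilters $z\V$, $\V z$ contains $XzX$ and converges to $y^2$. If it is free, then it contains $P$ by the inductive hypothesis. Otherwise it is principal at $y^2\in X\cap H(Y)$ and again contains $P$.
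\smallskip

2. For almost all $z$ we have $z^2=y^2$. Put $P=\{y^2\}$. As $z\approx z^2$, almost all $z$ lie in one $\approx$-class. So for almost all $z$ the ultrafilters $z\V$ and $\V z$ contain the finite set $K(z)$, and therefore contain $P$.
\smallskip

In both cases almost every $z$ satisfies
$$z\notin H(X),\qquad z^2\in P,\qquad \{z'\in X:zz',z'z\in P\}\in\V.$$
Choosing distinct points recursively, we obtain an infinite set $A\subseteq X\setminus H(X)$ with $AA\subseteq P$. Then $X$ is Clifford-singular or singular, a contradiction.

Thus $H(X)\in\U$, and $y=\lim\U$ belongs to $H(Y)$. By Claim~\ref{cl:near}, for some $z\in T\cap XuX$ we have $y=\pi(y)y=\pi(y)z\in XuX$.
\end{proof}
\end{proof}

\section{Adjoining a limit point to a central sequence}\label{s:ext}

As in \cite{BB} and \cite{B}, the new points will be translates of an ultrafilter. Passing to a Rees quotient lets us avoid any assumptions on noncentral elements.

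\begin{proposition}\label{p:ext} Let $e$ be a central idempotent of a monoid $X$, let $(a_n)_{n\in\w}$ be distinct central elements, and put $A_i=\{a_n:n\ge i\}$. Assume that $A_0e$ is finite and that there are subsets $N_1\supseteq N_2\supseteq\cdots$ of $X$ such that
\begin{itemize}
\item[(i)] $\bigcap_jN_j=Xe$ and $N_1\cap A_0=\emptyset$;
\item[(ii)] for all $j$ and $x\in X$ there is $i$ with $xN_i\cup N_ix\subseteq N_j$;
\item[(iii)] for every $j$ there is $i$ with $(N_i\cup A_i)(N_i\cup A_i)\subseteq N_j$.
\end{itemize}
Then $X$ is not injectively $\Zero$-closed.
\end{proposition}

\begin{proof} Let $r:X\to S$ be the quotient homomorphism collapsing the ideal $Xe$ to a zero $0$. Let $\N$ be the filter generated by the sets $r[N_j]$, and let $\U$ be a free ultrafilter on $S$ containing $r[A_0]$. Denote by $P$ the set of those ultrafilters $x\U$, $x\in S$, that are free and do not include $\N$. By (i), $\U\in P$ and $\bigcap\N=\{0\}$.

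Put $Y=S\cup P$. Let $\mathcal A$ be the Boolean algebra of sets $B\subseteq S$ such that $B\in\N$ or $S\setminus B\in\N$. The sets
$$B\cup\{p\in P:B\in p\},\qquad B\in\mathcal A,$$
form a Boolean algebra of subsets of $Y$. It separates points, because $\{x\}\in\mathcal A$ for $x\ne0$ and each $p\in P$ has a base consisting of members of $\mathcal A$. So it is a base of a Hausdorff zero-dimensional topology on $Y$, in which $S$ is dense. The trace on $S$ of the neighborhood filter of a point is $x$ for $x\in S\setminus\{0\}$, is $\N$ for $0$, and is $p$ for $p\in P$.

The product of any two trace filters converges in $Y$. This is clear for two principal filters. Each ultrafilter $x\U$ converges, since it is principal, includes $\N$, or belongs to $P$. This covers the products $x(x'\U)=(xx')\U$ and $(x'\U)x=(x'x)\U$. The remaining products are
$$x\N,\quad \N x,\quad \N\N,\quad x\U\N,\quad \N(x\U)=\N\U x,\quad (x\U)(x'\U)=xx'\U\U,$$
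and they converge to $0$ by (ii) and (iii).

Since $Y$ is regular, the theorem on extension by continuity \cite[I.8.5]{Bou} extends the multiplication of $S$ to a continuous map $Y\times Y\to Y$. It is associative by density, so $Y\in\Zero$.

Give $Xe$ the discrete topology. The map $x\mapsto(xe,r(x))$ is an injective homomorphism $X\to Xe\times Y$. As $A_0e$ is finite, for some $g\in A_0e$ the point $(g,\U)$ lies in the closure of the image. It does not lie in the image.
\end{proof}

\section{Proof of Theorem~\ref{t:center}}\label{s:center}

Replacing $X$ by $X^1$, assume that $X$ is an injectively $\Zero$-closed monoid. Put $Z=Z(X)$ and $H=H(Z)$. By Theorem~\ref{t:BB}, $Z$ is tame.

Let $f_n,e\in E(Z)$ be as in Lemma~\ref{l:sl}. The ideals $I_j=\bigcup_{n\ge j}Xf_n$ satisfy
\begin{equation}\label{eq:I}
\textstyle\bigcap_jI_j=Xe.
\end{equation}
Indeed, if $x=xf_n$ for infinitely many $n$, then $x=xe$ by Lemma~\ref{l:sl}(2), and the other inclusion is clear. Moreover, if $a\in Z$ and $e\le\pi(a)$, then $ae$ belongs to the finite group $Z\cap H_e$. So the set $A_0e$ in Proposition~\ref{p:ext} is finite whenever $\pi(a_n)=f_n$ for all $n$.

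\begin{lemma}\label{l:Cs} The semigroup $Z$ is not Clifford-singular.
\end{lemma}

\begin{proof} Suppose that $A\subseteq Z\setminus H$ is infinite and $AA\subseteq H$. The map $\pi$ is finite-to-one on $A$. Otherwise there are $f\in E(Z)$, $g\in Z\cap H_f$ and infinitely many $a\in A$ with $\pi(a)=f$ and $af=g$. Any two of them, equal or not, satisfy $aa'=aa'f=g^2$, which contradicts nonsingularity.

So we can choose $a_n\in A$ for which the idempotents $f_n=\pi(a_n)$ are pairwise incomparable and satisfy Lemma~\ref{l:sl}. We apply Proposition~\ref{p:ext} with $N_j=I_j$. If $a_m\in Xf_n$, then $f_m\le f_n$, whence $m=n$ and $a_m=a_mf_m\in H$, which is false. Together with \eqref{eq:I} this gives (i). Conditions (ii) and (iii) hold with $i=j$, since $I_j$ is an ideal and $a_na_m=a_na_mf_nf_m$. Thus $X$ is not injectively $\Zero$-closed, a contradiction.
\end{proof}

\begin{lemma}\label{l:index} The function $\iota$ is bounded on $Z$.
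\end{lemma}

\begin{proof} Suppose not. Choose a minimal $\mu\in E(Z)$ such that $\iota$ is unbounded on $Z\mu$, and elements $b_n\in Z\mu$ with $\iota(b_n)\ge2n+2$. Pick exponents $k_n$ with $\iota(b_n)/2<k_n\le\iota(b_n)$ so that the elements $a_n=b_n^{k_n}$ are distinct. Then $a_n\notin H$, $a_n^2\in H$, $k_n\to\infty$, and $f_n=\pi(a_n)<\mu$. Pass to a subsequence for which $(f_n)$ and some $e$ satisfy Lemma~\ref{l:sl}.

Fix $n$ and put $a=a_n$, $f=f_n$. By the minimality of $\mu$, there is $\ell\in\IN$ such that $z^jf\in H$ for all $z\in Z$ and $j\ge\ell$. Since $a^2=a^2f\in H$, the set
$$P=\{az^j:z\in Z,\ j\ge\ell\}$$
satisfies $PP\subseteq H$. By Lemma~\ref{l:Cs}, the number $r=|P\setminus H|$ is finite.

For any $z\in Z$, either one of the elements $az^j$ with $\ell\le j\le\ell+r$ belongs to $H$, or two of them coincide. In both cases $az^j=az^j\pi(z)$ for some such $j$, and hence for all $j\ge\ell+r$. Taking $z=b_m$, we obtain
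$$aa_m=(af_m)(a_mf_m)\quad\mbox{for all large $m$}.$$
Here $a_mf_m\in H$ and $af_m\in P$. If $af_m\notin H$ for infinitely many $m$, then a single $c\notin H$ equals $af_m$ for infinitely many $m$. For these $m$ we have $c=cf_m$, so $c=ce=ae\in H$, a contradiction.

Thus for each $n$ we have $a_na_m\in H$ for all large $m$. A subsequence of $(a_n)$ now contradicts Lemma~\ref{l:Cs}.
\end{proof}

In the next proof, the idea of letting the admissible exponents grow linearly with $n$ comes from \cite[\S5]{B}.

\begin{lemma}\label{l:bounded} If $X$ is generated by $Z$ and a countable set, then $Z$ is bounded.
\end{lemma}

\begin{proof} Suppose that $Z$ is unbounded. By Lemma~\ref{l:index}, so is $H$. Choose a minimal $s\in E(Z)$ such that $H\cap Zs$ is unbounded. Fix finite sets $F_0\subseteq F_1\subseteq\cdots$ such that $\{1\}\cup(Z\cap H_s)\subseteq F_0$ and $Z\cup\bigcup_nF_n$ generates $X$. Let $F_n^r$ be the set of products of $r$ elements of $F_n$.

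Choose $b_n\in H\cap Zs$ of order greater than $n^2|F_n^n|$. Since $Z$ is group-finite, after passing to a subsequence the idempotents $f_n=\pi(b_n)$ are pairwise incomparable and satisfy Lemma~\ref{l:sl}. For $w\in X$ and $k\ge2$, a solution $a$ of the equation $a=wa^k$ in the cyclic group $\gen{b_n}$ satisfies $a^{1-k}=wf_n$, so there are at most $k-1$ solutions. Hence there is $a_n\in\gen{b_n}$ such that
\begin{equation}\label{eq:gen}
a_n\ne wa_n^k\quad\mbox{for all $w\in F_n^n$ and $2\le k\le n$}.
\end{equation}

Consider the ideal $J=\{x\in X:f_n\notin XxX\mbox{ for all }n\}$. If $z\in Z$ and $f_m\in Xz$, then taking powers gives $f_m\le\pi(z)$. By incomparability, $J$ therefore contains $e$, the products $f_nf_m$ with $n\ne m$, and all $zf_n$ with $z\in Z$ and $f_n\not\le\pi(z)$. For $j\in\IN$ put
$$N_j=(I_j\cap J)\cup\{wa_n^k:n\in\w,\ w\in F_n^{\lfloor n/j\rfloor},\ 2\le k\le n/j\}.$$
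These sets decrease. We reach a contradiction by checking the conditions of Proposition~\ref{p:ext}.
\smallskip

(i) We have $Xe\subseteq N_j\subseteq I_j$, so $\bigcap_jN_j=Xe$. No $a_m$ lies in $J$. An equality $a_m=wa_n^k$ forces $f_m\le f_n$ and thus $m=n$. So $a_m\notin N_1$ by \eqref{eq:gen}.
\smallskip

(ii) The elements $x$ that satisfy (ii) for all $j$ form a subsemigroup, so it suffices to consider generators. For $x\in F_r$ one can take $i=\max\{2j,r\}$. If $x\in Z$ and $s\le\pi(x)$, then $x$ acts on $N_1\subseteq Xs$ as the element $xs\in F_0$ does. If $x\in Z$ and $s\not\le\pi(x)$, then $H\cap Zs\pi(x)$ is bounded. Hence $f_n\not\le\pi(x)$ and $xf_n\in J$ for all large $n$, and so $xN_i\subseteq I_j\cap J$ for large $i$.
\smallskip

(iii) Take $i=2j$. An element of $N_i\cup A_i$ outside the ideal $I_j\cap J$ has the form $wa_n^k$ with $w\in F_n^{\lfloor n/i\rfloor}$ and $1\le k\le n/i$. The product of two such elements with different indices $n$ lies in $I_j\cap J$. For equal indices it is $ww'a_n^{k+k'}$, where $ww'\in F_n^{\lfloor n/j\rfloor}$ and $2\le k+k'\le n/j$.
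\end{proof}

Theorem~\ref{t:center} follows from Lemmas~\ref{l:Cs}--\ref{l:bounded} and Proposition~\ref{p:if}.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Condition (1) is inherited by subsemigroups, so $(1)\Ra(2)$ follows from Proposition~\ref{p:if}. The implication $(2)\Ra(3)$ is obvious.

Assume (3) and put $H=H(X)$. By Theorem~\ref{t:B},
\begin{itemize}
\item[$(*)$] every countable commutative subsemigroup of $X$ satisfies (1).
\end{itemize}
Hence $X$ is periodic and nonsingular. If $X$ is not chain-finite, then by Ramsey's theorem it contains a countably infinite chain of idempotents, left zero semigroup, or right zero semigroup. The first is excluded by $(*)$. The other two are not closed in their one-point compactifications with the left or right zero multiplication. So $X$ is tame, and we can use the quasiorder $\preceq$ of the monoid $X^1$.

Suppose that $X$ is Clifford-singular or unbounded. Then there is a sequence $(a_n)_{n\in\w}$ of one of two kinds:
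\begin{itemize}
\item[(I)] the $a_n$ are distinct elements of $X\setminus H$, and $a_na_m\in H$ for all $n,m$;
\item[(II)] $|\gen{a_n}|\to\infty$, and $a_n=b_n^{m_n!}$ for some $b_n\in X$ and $m_n\to\infty$.
\end{itemize}
From it we shall produce a countable residually finite subsemigroup with a commutative quotient that violates (1).

Pass to a subsequence whose $\approx$-classes satisfy Lemma~\ref{l:sl}, and let $\beta$ be the class given by part (2) of that lemma. Put $S_n=\gen{a_k:k\ge n}$ and $B_n=S_n\cap\beta$. Then $B_n$ is a nonempty ideal of $S_n$. For $c\in B_0$ the set $O_c=S_0^1cS_0^1\subseteq B_0\cap K(c)$ is finite.

Since $B_0$ is countable, after passing to a diagonal subsequence we may assume that for each $c\in B_0$ the sequences $(a_nc)$ and $(ca_n)$ are eventually constant. Their eventual values define commuting maps $\lambda,\rho:B_0\to B_0$. Given $c$, for all large $n$ every product of $\ell$ generators of $S_n$ acts on $O_c$ as $\lambda^\ell$ from the left and as $\rho^\ell$ from the right. In particular, all idempotents of $S_n$ act on $O_c$ in the same way, namely as the idempotent powers of $\lambda$ and $\rho$.

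\begin{claim}\label{cl:G} After finitely many terms are discarded, $S_0$ has an ideal $G\subseteq\bigcap_nB_n$ which is a finite cyclic group. For every $c\in B_0$ and all large $n$ we have $cw,wc\in G$ for all $w\in S_nS_n$, and in case {\rm(II)} for all $w\in S_n$.
\end{claim}

\begin{proof} Given $c\in B_n$, take a large $m>n$ and an idempotent $g\in S_m$. All idempotents of $S_m$ fix $gcg$ from both sides, so $\pi(gcg)\in B_n$ lies below all of them. Iterating, we obtain idempotents $e_0\le e_1\le\cdots$ with $e_i\in B_{n_i}$ and $n_i\to\infty$. This sequence stabilizes at some $e\in\bigcap_nB_n$.

For large $n$ the right actions of $a_n$ and $e\in S_n$ on $O_e$ commute, so $ea_ne=ea_n$. Dually, $ea_ne=a_ne$. Thus we may assume that $ea_n=a_ne=h$ for all $n$, where $h=\rho(e)$. Then $G=eS_0=\gen h$ is an ideal and a cyclic group with unit $e$.

Fix $c\in B_0$ and restrict $\rho$ to $O_c$. The idempotent $e$ acts as $\pi(\rho)$. In case (I) we have $a_n^2\in H$, so $\rho^\ell=\rho^\ell\pi(\rho)$ for $\ell\ge2$. In case (II) the element $b_n\approx a_n$ acts on the finite set $K(c)$, so $a_n$ acts idempotently once $m_n\ge|K(c)|$. Then $\rho^\ell=\rho^\ell\pi(\rho)$ for all $\ell\ge1$. In either case $cw=cwe\in G$ for the stated $w$, and dually $wc\in G$.
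\end{proof}

Note that elements $x,y\in S_0$ with $xy,yx\in G$ commute, since $xy=(xe)(ye)=yx$.

\begin{claim}\label{cl:anti} The elements $a_n$ are pairwise $\preceq$-incomparable. Consequently, $B_n\subseteq S_nS_n$.
\end{claim}

\begin{proof} Otherwise all $a_n$ belong to $B_0$. It suffices to show that $\lambda(a_n),\rho(a_n)\in G$ for large $n$, for then a subsequence of $(a_n)$ consists of commuting elements, contrary to $(*)$. In case (II) this follows from Claim~\ref{cl:G}.

Consider case (I). For $c,z\in B_0$ and large $m$ we have $\rho(c)z=ca_mz=c\lambda(z)$. By Lemma~\ref{l:onesided}, $\lambda$ is therefore finite-to-one on $\rho[B_0]$. It maps this set to itself, and $\lambda^2[B_0]\subseteq G$. So $\rho[B_0]$ is finite.

For large $n$, the value $t=\rho(a_n)$ is thus taken infinitely often, and so $t\in\bigcap_kS_k$. Also $t=a_na_m\in H$ for large $m$. As $\pi(t)\in S_kS_k$ for all $k$, Claim~\ref{cl:G} gives $t=t\pi(t)\in G$. The argument for $\lambda(a_n)$ is dual.
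\end{proof}

Put $d_n=a_n$ in case (I) and $d_n=a_n^3$ in case (II), and let $D_n=\gen{d_k:k\ge n}$.

\begin{claim}\label{cl:H} There is $n$ such that $D_n\cap\beta\subseteq H$.
\end{claim}

\begin{proof} Fix a free ultrafilter on $\w$. Let $S^*$, $B^*$ and $H^*$ be the ultraproducts of the sets $S_n$, $B_n$ and $S_n\cap H$, respectively. The maps $\pi$, $\iota$ and powers are applied coordinatewise. We regard $B_\infty=\bigcap_nB_n$ as the set of constant elements of $B^*$. The group $G\subseteq B_\infty\cap H^*$ is an ideal of $S^*$. We need two facts.
\begin{itemize}
\item[(a)] If $c\in B_\infty$, then $cw,wc\in G$ for each idempotent $w\in S^*$, and in case (II) for each $w\in S^*$.
\item[(b)] If $t\in B^*\setminus H^*$ and $t^2\in H^*$, then $t\in B_\infty\setminus G$.
\end{itemize}
Fact (a) follows from Claim~\ref{cl:G}. If (b) fails for $t=(t_n)$, then $t$ is not constant. By Claims~\ref{cl:G} and \ref{cl:anti} we can then choose infinitely many distinct $t_n\notin H$ with $t_n^2\in H$ such that the product of any two distinct ones lies in $G$. They generate a commutative Clifford-singular semigroup, contrary to $(*)$.

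Suppose that for every $n$ there is $z_n\in(D_n\cap\beta)\setminus H$. Replacing $z_n$ by $z_n^{\iota(z_n)}$, we may assume that $z_n^2\in H$. By (b), $z=(z_n)$ belongs to $B_\infty\setminus G$.

In case (I), each $z_n$ is a product of at least two generators, and the product of the first two lies in $H$. So $z=gz$ for an idempotent $g\in S^*$. By (a), $z\in G$, a contradiction.

In case (II), call $t\in B^*$ a {\em divisor} if $ts\in B_\infty\setminus G$ for some $s\in S^*$. We claim that then $t^2\in B_\infty\setminus G$. By (a), $t\notin B_\infty$. Also $t\notin H^*$, as otherwise $ts=\pi(t)(ts)\in G$ by (a). Let $k=\iota(t)$. By (b), $t^k\in B_\infty\setminus G$, so $k\ge2$ almost everywhere. If $k\ge3$ almost everywhere, then $t^{k-1}\in B_\infty$ by (b), and $t^k\in G$ by (a). Hence $k=2$, as claimed.

Each $z_n$ ends with the cube of a generator of $S_n$. So $z=taa$ for some $t\in B^*$ and $a\in S^*$, and both $t$ and $ta$ are divisors. Then $(tat)a=(ta)^2\in B_\infty\setminus G$. Thus $tat$ is a divisor, and $(tat)^2\notin G$. But $t^2\in B_\infty$, and so $(tat)^2=ta\cdot t^2\cdot at\in G$ by (a). This contradiction proves the claim.
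\end{proof}

Fix $n$ as in Claim~\ref{cl:H} and put $D=D_n$.

\begin{claim}\label{cl:rf} Homomorphisms to finite semigroups separate the points of $D$.
\end{claim}

\begin{proof} If $c\in D\setminus\beta$, then by Lemma~\ref{l:sl}(2) we have $c\preceq d_k$ for only finitely many $k\ge n$. These $d_k$ generate $\{z\in D:c\preceq z\}$, so this set is finite by Proposition~\ref{p:str}(4). Its complement is an ideal, and the Rees quotient by this ideal separates $c$ from all other points.

Now let $c,c'\in D\cap\beta\subseteq H$. The left and right actions of $D$ on the finite set $O_c\cup O_{c'}$ define a homomorphism to a finite semigroup. If it identifies $c$ and $c'$, then $c=\pi(c)c'$ and $c'=c\pi(c')$. Hence $c=\pi(c)c\pi(c')=c\pi(c')=c'$.
\end{proof}

Consider the ideal $I=\{z\in D:d_k\not\preceq z\mbox{ for all }k\ge n\}$. By Claim~\ref{cl:anti}, $D\setminus I$ is the disjoint union of the semigroups $\gen{d_k}$, $k\ge n$, and products of elements from different ones lie in $I$. So $D/I$ is commutative. It is Clifford-singular in case (I) and unbounded in case (II).

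By Theorem~\ref{t:B} applied to $D/I$, there is a homomorphism $f:D\to Y\in\Zero$ with nonclosed image. By Claim~\ref{cl:rf}, there is an injective homomorphism $g$ from $D$ to a product $P$ of finite discrete semigroups. As $P$ is compact, the projection $Y\times P\to Y$ is a closed map. So the injective homomorphism $(f,g):D\to Y\times P$ has nonclosed image. This contradicts (3) and completes the proof of Theorem~\ref{t:main}.

\begin{remark}\label{r:1} By \cite[Theorem 2.5]{KOO}, there is a countably infinite nontopologizable group of finite exponent whose proper subgroups are finite. Countable nontopologizable groups of finite exponent are injectively $\Haus$-closed, see \cite[Theorem 1.13 and the proof of Theorem 1.17]{CCCS}. Thus all subsemigroups of this infinite group are injectively $\Haus$-closed.
\end{remark}

\begin{remark}\label{r:2} The following variant of Taimanov's semigroup \cite{Tai} is group-finite, singular and injectively $\Haus$-closed. Let $X=\{1,t,c,0\}\cup(\IZ_2\times\w\times\IZ_2)$ be the monoid with zero in which $t^2=1$, $tc=ct=c$,
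$$t(i,n,j)=(i+1,n,j),\quad (i,n,j)t=(i,n,j+1),\quad (i,n,j)(j+1,n,j')=c,$$
and all other products of elements outside $\{1,t\}$ are $0$. The set $\{0\}\times\w\times\{0\}$ witnesses singularity. A free ultrafilter on $X$ contains a set $A=\{i\}\times\w\times\{j\}$. For a suitable $u\in\{1,t\}$ we have $xux=c$ and $xux'=0$ for all distinct $x,x'\in A$. So a limit $y$ of this ultrafilter in a Hausdorff topological semigroup would satisfy $c=yuy=0$.
\end{remark}

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

The construction uses two known results. The first is Todorcevic's theorem \cite{Tod}, by which there is a coloring $c:[\w_1]^2\to\IZ$ taking every value on the pairs from every uncountable subset of $\w_1$. (Strong colorings were applied to nontopologizability of groups by Po\'or and Rinot \cite{PR}.)

The second is Adian's theorem \cite{Adian}: for every large odd $N$ there is a torsion-free group $A$ with an infinite cyclic central subgroup $d^\IZ$ such that $A/d^\IZ$ is infinite of exponent $N$. From it Olshanskii \cite{Ol} obtained a nontopologizable group, and we use his group in the following form.

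\begin{lemma}\label{l:B} There is a group $B$ of cardinality $\aleph_1$ and of finite exponent $m$ such that no free ultrafilter on $B$ converges in a Hausdorff topological semigroup containing $B$ as a subsemigroup.
\end{lemma}

\begin{proof} The infinite group $A/d^{N\IZ}$ has a subgroup $Q=d^\IZ/d^{N\IZ}$ of order $N$, and $x^N\in Q\setminus\{1\}$ for all $x\notin Q$. Indeed, if $a^N=d^{kN}$ in $A$, then $(ad^{-k})^N=1$ and so $a=d^k$. This is a first-order property with constants from $Q$. By the L\"owenheim--Skolem theorem it holds in some group $B\supseteq Q$ of cardinality $\aleph_1$. We can take $m=N^2$.

Let an ultrafilter on $B$ converge to $y$. Then $y^m$ is the unit $1$ of $B$. The elements $(x^{-1}x')^N=(x^{m-1}x')^N$ of the finite set $Q$ tend to $1$ as $x,x'\to y$. So on some member $U$ of the ultrafilter they equal $1$. Then $U^{-1}U\subseteq Q$, and $U$ is finite.
\end{proof}

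For a group $\Gamma$ of cardinality $\aleph_1$, let $\Gamma^\theta$ be $\Gamma$ with a zero $\theta$ attached. Fix an injective map $\varphi:\Gamma^\theta\to B$ with $\varphi(\theta)=1$. Let $R(\Gamma)=\Gamma^\theta\times B\times\Gamma^\theta$ be the Rees matrix semigroup with multiplication
$$(i,b,j)(i',b',j')=(i,\,b\varphi(ji')b',\,j').$$
It satisfies the identity $x^{m+1}=x$. The rules $g(i,b,j)=(gi,b,j)$ and $(i,b,j)g=(i,b,jg)$ make $\Gamma\sqcup R(\Gamma)$ a monoid.

Let $V$ be the free abelian group with basis $(v_\alpha)_{\alpha<\w_1}$. Let $\sigma:V\times V\to\IZ$ be the bilinear form with $\sigma(v_\alpha,v_\beta)=c(\{\alpha,\beta\})$ for $\alpha<\beta$ and $\sigma(v_\alpha,v_\beta)=0$ otherwise. The set $V\times\IZ$ is a group under
$$(v,k)(w,l)=(v+w,\,k+l+\sigma(v,w)).$$
Let $G$ be its semidirect product with the group $\{1,t\}$, where $t$ acts by $(v,k)\mapsto(-v,k)$. The element $\zeta=(0,1)$ is central in $G$, and the elements $g_\alpha=(v_\alpha,0)$ satisfy
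\begin{equation}\label{eq:comm}
g_\alpha g_\beta g_\alpha^{-1}g_\beta^{-1}=\zeta^{c(\{\alpha,\beta\})}\quad\mbox{for $\alpha<\beta$}.
\end{equation}
In $\Delta=G/\zeta^\IZ=V\rtimes\{1,t\}$ all elements outside $V$ have order $2$. So for each $x\in G$ one of $x^2$ and $(xt)^2$ lies in $\zeta^\IZ$.

For $n\in\IN$ let $G_n=G/\zeta^{n\IZ}$. Denote its unit by $e_n$ and its central subgroup $\zeta^\IZ/\zeta^{n\IZ}$ by $C_n$. Put $T_0=R(G)$ and $T_n=G_n\sqcup R(\Delta)$ for $n\in\IN$, where $G_n$ acts on $R(\Delta)$ through $G_n\to\Delta$. The group $G$ acts on each $T_n$ from both sides through the quotient maps, which makes $G\sqcup T_n$ a monoid. Taking disjoint copies, define
$$X=G\sqcup\{0\}\sqcup\bigsqcup_{n\in\w}T_n,$$
where $0$ is a zero and $T_nT_k=\{0\}$ for $n\ne k$. The multiplication is associative, because $X$ embeds into the product of the monoids $G\sqcup T_n\sqcup\{0\}$.

Clearly $|X|=\aleph_1$, $X=H(X)$, and $Z(X)$ contains the cyclic group $C_n$ of order $n$ for every $n\in\IN$. By Theorem~\ref{t:B}, $Z(X)$ is not injectively $\Zero$-closed.

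It remains to prove that $X$ is closed in any Hausdorff topological semigroup $Y$ containing it as a subsemigroup. Call a subset of $X$ {\em rigid} if no free ultrafilter containing it converges in $Y$.

\begin{claim}\label{cl:rigid} The sets $G$ and $T_n$, $n\in\w$, are rigid.
\end{claim}

\begin{proof} Consider one of the subsemigroups $R(\Gamma)$ of $X$. Its subgroup $\{\theta\}\times B\times\{\theta\}$ is rigid by Lemma~\ref{l:B}. The four continuous maps $x\mapsto(\theta,1,u)x(v,1,\theta)$ with $u,v\in\{\theta,1\}$ send $(i,b,j)$ to the elements
$$(\theta,\,\varphi(ui)b\varphi(jv),\,\theta)$$
of this subgroup. Each of these maps is therefore constant on a member of any convergent ultrafilter on $R(\Gamma)$. As the four values determine $(i,b,j)$, such an ultrafilter is principal. So $R(\Gamma)$ is rigid.

The continuous map $g\mapsto g(1,1,1)$ is finite-to-one from $G$ to $T_0$, and likewise from $G_n$ to the copy of $R(\Delta)$ in $T_n$. So $G$ and $G_n$ are rigid too.
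\end{proof}

Let $\U$ be a free ultrafilter on $X$ converging to $y\in Y$. We show that $y=0$. By Claim~\ref{cl:rigid}, each member of $\U$ meets infinitely many of the sets $T_n$. By continuity,
$$yuy=0\mbox{ for all $u\in G$},\quad\mbox{and}\quad y0=0.$$
If $x^{m+1}=x$ for almost all $x$, then $y=y^{m+1}=0$.

Otherwise almost every $x$ belongs to some group $G_{n(x)}$. Then there is $u\in\{1,t\}$ such that $z(x)=(xu)^2$ belongs to $C_{n(x)}$ for almost all $x$. Along $\U$ we have $z(x)\to yuyu=0$.

\begin{claim}\label{cl:e} Along $\U$ we have $e_{n(x)}\to0$.
\end{claim}

\begin{proof} Otherwise there are a neighborhood $O$ of $0$ and a set $U\in\U$ such that $z(x)\in C_{n(x)}$ and $e_{n(x)}\notin O$ for all $x\in U$. Take a neighborhood $W$ of $0$ with $WWWW\subseteq O$. For each $\alpha<\w_1$ we have $g_\alpha^{\pm1}z(x)\to0$, so there is $x_\alpha\in U$ such that $g_\alpha z(x_\alpha)$ and $g_\alpha^{-1}z(x_\alpha)$ both lie in $W$.

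Since $\bigcup_nC_n$ is countable, $z(x_\alpha)$ takes one value $z\in C_n$ on an uncountable set $\Omega\subseteq\w_1$. Note that $e_n\notin O$. Let $z$ be the image of $\zeta^k$, and choose $\alpha<\beta$ in $\Omega$ with $c(\{\alpha,\beta\})=-4k$. By \eqref{eq:comm},
$$e_n=\zeta^{-4k}z^4=(g_\alpha z)(g_\beta z)(g_\alpha^{-1}z)(g_\beta^{-1}z)\in O,$$
a contradiction.
\end{proof}

By Claim~\ref{cl:e}, $y=\lim_\U x=\lim_\U xe_{n(x)}=y0=0$. Thus $X$ is closed in $Y$, and Theorem~\ref{t:ex} is proved.

\end{document}
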